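\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\def \E{\mathsf E}
\def \R{\mathbb R}
\def \Z{\mathbb Z}
\def \ud{\mathrm{d}}
\def \e{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\Cov}{Cov}

\title[Berry's two-armed bandit conjecture]{Berry's two-armed bandit conjecture for Wiener arms and for symmetric beta priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry conjectured in 1972 that, in an undiscounted Bayesian two-armed bandit with a finite horizon, an arm is optimal if it has been observed less than the other and its mean is at least as large. We prove this statement for Wiener arms, with an arbitrary prior, an arbitrary non-decreasing payoff function and an arbitrary horizon. In Berry's original Bernoulli model, we prove it for every horizon when the priors are beta distributions whose means are weakly separated by $1/2$. In particular, $\operatorname{Beta}(a,a)$ is strictly preferred to $\operatorname{Beta}(c,c)$ whenever $a<c$ and at least two pulls remain. Both proofs compare an arm with an older copy of itself that has correspondingly less time left. The Bernoulli conjecture for general means is not resolved.
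\end{abstract}

\maketitle

\section{Introduction}
Consider two independent Bernoulli arms whose success probabilities have distributions proportional to
\[\theta^{a_i}(1-\theta)^{b_i}\mu(\ud\theta),\quad i=1,2,\]
for a common measure $\mu$. A decision maker has $n$ pulls and maximizes the expected number of successes. We call $a_i+b_i$ the \emph{age} of arm $i$, since it counts the observations already reflected in its distribution. Suppose that the younger arm has at least as large a mean as the older one. It then pays at least as much now, and more can be learned from it. Must it be optimal to pull it?

Berry~\cite{B} conjectured that the answer is yes. If $x_i$ is the mean of arm $i$ and $\Delta_n$ is the advantage of starting with arm~1, the conjecture reads
\begin{equation}\label{berry}
a_1+b_1\leq a_2+b_2,\quad x_1\geq x_2\quad\implies\quad\Delta_n\geq0.
\end{equation}
Joshi~\cite{J} published a proof, which was later the subject of a correction note~\cite{J2}, and Yu~\cite{Y1} lists the conjecture as open even for beta priors. We make no use of \cite{J}.

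We prove two results, both for every horizon. The first concerns Wiener arms, the continuous-time counterpart of the problem; see \cite{C,BF}. Each arm is a Brownian motion with unknown drift, and the drifts have distributions proportional to $\e^{uy_i-t_iu^2/2}\mu(\ud u)$. Theorem~\ref{thm_wiener} settles the conjecture in this model, with $\mu$ arbitrary as in Berry's formulation: nothing is lost by playing the younger arm for as long as it remains younger and has the larger posterior mean. The second result concerns \eqref{berry} itself. Theorem~\ref{thm_beta} proves it for beta priors with $x_1\geq1/2\geq x_2$, which includes the equal-mean case of two symmetric beta priors. For example, with uniform priors, an untried arm is strictly better than an arm with $j\geq1$ successes and $j$ failures, for all $n\geq2$. We do not prove \eqref{berry} for Bernoulli arms in general. Example~\ref{eg_limit} shows where our argument stops.

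Earlier work gives related comparisons. Berry~\cite{B} showed that $\Delta_n$ increases with $a_1$ and decreases with $b_1$. This decides the problem when one arm has both more successes and fewer failures, but it does not compare two beta priors with equal means. Gittins and Wang~\cite{GW} proved the analogue of the conjecture for conjugate priors under geometric discounting, where an index reduces the problem to one arm; see also Yao~\cite{Yao} for normal rewards. That reduction is not available with a finite horizon. Yu~\cite{Y1,Y2} showed, for general discount sequences and several classes of priors, that the \emph{value} of a bandit decreases when an arm ages at a fixed mean. Such a result lowers the payoffs of both initial choices and leaves the sign of their difference undetermined.

Our starting point is the work of Bayraktar and Wang~\cite{BW}. They compare posteriors of different ages along a level curve of the posterior mean. Using a covariance inequality, they show for general priors that the younger posterior has the more dispersed update. For Brownian observations this says that the volatility of the posterior mean is non-increasing in age at each level, extending results of Ekstr\"om and Vaicenavicius~\cite{EV,EV2}. In \cite{BW}, the comparison is iterated by means of the convexity of value functions. The advantage $\Delta_n$ is a difference of value functions and need not be convex, so another way of iterating is required.

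We age an arm and, at the same time, shorten the horizon by the same amount. For a nearest-neighbor martingale at age $m$ and level $x$, competing with one at age $k>m$ and level $y\geq x$, we show that
\begin{equation}\label{main}
\Delta_{n}(m,x;k,y)\geq\Delta_{n-1}(m+1,x;k,y).
\end{equation}
For $x=y$, repeated use of \eqref{main} ends at equal ages or at the last pull, and in both cases the advantage is zero. To prove \eqref{main}, we need convexity of $\Delta_n^+$ only at levels up to $y+1$. At levels up to $y$, the induction hypothesis itself supplies it. At $y+1$, it comes from the monotonicity of the chord slopes drawn from $y$, a weaker property that does survive the recursion. For beta priors, we run the comparison at a fixed excess of successes over failures. It shows that a truncated recursion, for which the conjecture is elementary, gives the correct advantage of the older arm.

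Section~\ref{sec_setup} contains the recursion, the level-curve comparison and a lemma on ratios. Section~\ref{sec_main} proves \eqref{main} and the theorem for Wiener arms. Section~\ref{sec_beta} treats Bernoulli arms.

\section{Problem setup and the ratio lemma}\label{sec_setup}
In each discrete model below, the two arms are independent Markov chains with the same kernel $P$. Pulling an arm in state $\alpha$ yields the expected payoff $g(\alpha)$ and moves that arm one step. Let $V_n(\alpha,\beta)$ be the value with $n$ pulls, with $V_0=0$. Let $V_n^i$ be the best payoff when arm $i$ is pulled first, and set $\Delta_n:=V_n^1-V_n^2$. Then $\Delta_n(\alpha,\beta)=-\Delta_n(\beta,\alpha)$. When $P$ is applied to a function of two states, it acts on the first. Berry's recursion~\cite{B} is
\begin{equation}\label{eq_rec}
\Delta_1(\alpha,\beta)=g(\alpha)-g(\beta),\quad
\Delta_{n+1}(\alpha,\beta)=P\Delta_n^+(\alpha,\beta)-P\Delta_n^+(\beta,\alpha).
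\end{equation}
To obtain it, insert $V_n=V_n^2+\Delta_n^+$ into $V_{n+1}^1$ and $V_n=V_n^1+(-\Delta_n)^+$ into $V_{n+1}^2$. The terms in which each arm is pulled once cancel.

For Wiener arms, let $\mu$ be a probability measure on $\R$ with support $S$, and let $T:S\to\R$ be non-decreasing and not $\mu$-a.s.\ constant. For $t\geq0$, whenever the denominator is finite, define
\[\mu_{t,y}(\ud u):=\frac{\e^{uy-tu^2/2}\mu(\ud u)}{\int_S\e^{vy-tv^2/2}\mu(\ud v)}.\]
If $S$ is compact, then $y\mapsto\int T\ud\mu_{t,y}$ is smooth, has a positive derivative, and maps $\R$ onto $\mathcal Z:=(\operatorname{ess\,inf}T,\operatorname{ess\,sup}T)$. Denote its inverse by $y(t,\cdot)$ and put
\[\sigma(t,z):=\Cov_{\mu_{t,y(t,z)}}(T(\Theta),\Theta),\quad t\geq0,\ z\in\mathcal Z.\]
This function is smooth, positive and bounded. The following result is the only structural information about the prior that we use.

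\begin{proposition}[{\cite[Corollary~3.1]{BW}}]\label{prop_BW}
If $S$ is compact, then $t\mapsto\sigma(t,z)$ is non-increasing for every $z\in\mathcal Z$.
\end{proposition}

With $\beta$ fixed, \eqref{eq_rec} updates $\Delta^+$ by averaging, subtracting a non-negative term and taking the positive part. The next lemma identifies a property preserved by these operations. A kernel is called \emph{monotone} if it maps non-decreasing functions to non-decreasing functions.

\begin{lemma}\label{lem_ratio}
Let $r\in\Z$, let $I,I'\subseteq\{r+1,r+2,\ldots\}$, and let $Q$ be a Markov kernel from $I$ to $I'\cup\{r\}$ with bounded jumps. Let $h'$ be positive on $I'$, with $h'(r)=0$. Suppose that $h:=Qh'$ is positive and non-decreasing on $I$, and that the Doob transform
\[\widehat Q(s,s'):=Q(s,s')h'(s')/h(s),\quad s\in I,\ s'\in I',\]
is monotone. Let $F\geq0$ be such that $(F-F(r))/h'$ is non-decreasing on $I'$. If $G\geq0$ is non-increasing and $c\geq F(r)$, then
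\[\bigl((QF-G)^+-c\bigr)/h\]
is non-decreasing on $I$.
\end{lemma}
\begin{proof}
With $\phi:=(F-F(r))/h'$, we have $QF=F(r)+h\widehat Q\phi$. Hence
\[\frac{(QF-G)^+-c}{h}=\max\left\{-\frac ch,\ \widehat Q\phi-\frac{G+c-F(r)}{h}\right\}.\]
The function $\widehat Q\phi$ is non-decreasing. The functions $c/h$ and $(G+c-F(r))/h$ are non-increasing, because their numerators are non-negative and non-increasing.
\end{proof}

\section{Optimality of the younger arm}\label{sec_main}
We first consider \emph{birth--death arms}. A state is a pair $(m,x)$ of an age $m\in\{0,1,\ldots\}$ and a level $x\in\Z$, and $g(m,x)=x$. A pull raises the age by one. It moves the level to each of $x\pm1$ with probability $\lambda_m(x)\in(0,1/3]$, and otherwise leaves the level unchanged. Thus the level has the transition operator
\[P_mf(x)=f(x)+\lambda_m(x)\bigl(f(x+1)-2f(x)+f(x-1)\bigr).\]

\begin{theorem}\label{thm_chain}
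Suppose that $\lambda_m(x)$ is non-increasing in $m$ for every $x$, and write $R_n:=\Delta_n^+$. Then, for every $n\geq1$:
\begin{enumerate}[(i)]
\item $\Delta_n(m,x;k,y)\geq0$ if $m\leq k$ and $x\geq y$.
\item Inequality \eqref{main} holds if $n\geq2$, $m<k$ and $x\leq y$.
\item For all $m,k,y$, the ratio $\bigl(R_n(m,x;k,y)-R_n(m,y;k,y)\bigr)/(x-y)$ is non-decreasing in $x>y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each $P_m$ is monotone. By \eqref{eq_rec} and induction, $\Delta_n(m,x;k,y)$ is therefore non-decreasing in $x$ and non-increasing in $y$. The theorem is clear for $n=1$. Assume that it holds for all horizons up to $n$. We fix $\beta=(k,y)$ and omit it when it is the second argument.

We begin with (ii) at horizon $n+1$. For $n=1$, it follows from
\[\Delta_2(m,x)=x-y+\bigl(\lambda_m(y)-\lambda_k(y)\bigr)\ind_{\{x=y\}}.\]
Let $n\geq2$ and $m<k$, and put $F:=R_n(m+1,\cdot)$ and $\bar F:=R_{n-1}(m+2,\cdot)$. We claim that
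\begin{equation}\label{eq_FF}
F(x)\geq\bar F(x),\quad x\leq y+1.
\end{equation}
For $x\leq y$, this follows from (ii) if $m+1<k$. If $m+1=k$, then $\bar F(x)=0$ by (i). For $x=y+1$, part (i) gives $R_{n-1}(k+1,y';m+1,y+1)=0$ for all $y'\leq y+1$. The subtracted term in \eqref{eq_rec} thus vanishes, and $F(y+1)=P_{m+1}\bar F(y+1)$. Part (iii) gives
\[\bar F(y+2)-\bar F(y)\geq2\bigl(\bar F(y+1)-\bar F(y)\bigr),\]
so that $P_{m+1}\bar F(y+1)\geq\bar F(y+1)$. This proves \eqref{eq_FF}.

Now let $x\leq y$. By \eqref{eq_FF} and \eqref{eq_rec},
\[P_{m+1}F(x)\geq P_{m+1}\bar F(x)\geq F(x).\]
Hence the second difference of $F$ at $x$ is non-negative. Since $\lambda_m(x)\geq\lambda_{m+1}(x)$, we obtain
\begin{equation}\label{eq_row}
P_mF(x)\geq P_{m+1}F(x)\geq P_{m+1}\bar F(x).
\end{equation}
Moreover, for every $y'$,
\begin{equation}\label{eq_col}
R_n(k+1,y';m,x)\leq R_{n-1}(k+1,y';m+1,x).
\end{equation}
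Indeed, this follows from (ii) and antisymmetry if $x\leq y'$, and otherwise the left-hand side is zero by (i). Substituting \eqref{eq_row} and \eqref{eq_col} into \eqref{eq_rec} gives $\Delta_{n+1}(m,x)\geq\Delta_n(m+1,x)$.

For (i), it suffices by monotonicity to take $x=y$. If $m=k$, the advantage is zero. If $m<k$, then $\Delta_{n+1}(m,y)\geq\Delta_n(m+1,y)\geq0$.

For (iii), apply Lemma~\ref{lem_ratio} with $r=y$, $I=I'=\{x>y\}$, $Q=P_m$, $h'(x)=h(x)=x-y$ and
\[F=R_n(m+1,\cdot),\quad G(x)=PR_n(\beta;m,x),\quad c=R_{n+1}(m,y).\]
The function $G$ is non-increasing. We have $c\geq F(y)$ by (ii) if $m<k$, and $F(y)=0$ by (i) if $m\geq k$. Finally,
\[\widehat Q(x,x+1)+\widehat Q(x+1,x)\leq2\lambda_m(x)+\lambda_m(x+1)\leq1,\]
so the nearest-neighbor kernel $\widehat Q$ is monotone.
\end{proof}

We now turn to Wiener arms. The support of $\mu$ may be unbounded. Let $\Theta_i\sim\mu_{t_i,y_i}$, $i=1,2$, be independent, with $\E|T(\Theta_i)|<\infty$. Playing arm $i$ for a total time $s$ reveals the process $Y^i_v=\Theta_iv+W^i_v$ on $[0,s]$, where $W^1,W^2$ are independent Brownian motions, independent of the drifts. Let $(\mathcal F^i_s)$ be the augmented filtration of $Y^i$, and define the continuous martingales
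\[X^i_s:=\E[T(\Theta_i)\vert\mathcal F^i_s],\quad x_i:=X_0^i.\]
Fix a horizon $H>0$. A \emph{strategy} $\pi$ divides $[0,H]$ into a finite, possibly random, number of runs, each on one arm. The arm and the end of each run are chosen on the basis of the observations made so far and independent randomization. If $A_i$ is the total time spent on arm $i$, the payoff is
\begin{equation}\label{eq_J}
J(\pi):=\E\bigl[T(\Theta_1)A_1+T(\Theta_2)A_2\bigr]=\E\sum_{i=1}^2\int_0^{A_i}X^i_s\ud s.
\end{equation}
The second equality holds because $\{A_i>s\}$ is determined by $\mathcal F_s^i$ and by variables independent of arm $i$. The choice $T(u)=u$ is the classical problem. With $T(u)=\ind_{\{u>\theta_0\}}$, one maximizes the time spent on an arm that exceeds a given standard.

In continuous time there is no first pull, so the conjecture becomes a statement about the first run. Let
\[\zeta:=\inf\{s\geq0:X^1_s\leq x_2\}\wedge(t_2-t_1)\wedge H.\]

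\begin{theorem}\label{thm_wiener}
Suppose that $t_1\leq t_2$ and $x_1\geq x_2$. Then the supremum of $J$ over all strategies equals its supremum over the strategies that play arm~1 throughout $[0,\zeta]$.
\end{theorem}
\begin{proof}
We may assume that $t_1<t_2$ and $x_1>x_2$. Given $\pi$, let $\pi^\zeta$ play arm~1 until $\zeta$ and then carry out $\pi$ from its beginning until time runs out. It uses the recorded observations of arm~1 before taking new ones. This strategy spends the time $\max\{\zeta,A_1\}$ on arm~1, so
\[|J(\pi^\zeta)-J(\pi)|\leq\E\bigl[|T(\Theta_1)-T(\Theta_2)|(\zeta-A_1)^+\bigr].\]
By dominated convergence, it suffices to find
\begin{equation}\label{eq_goal}
\text{a maximizing sequence along which }(\zeta-A_1)^+\to0\text{ in probability.}
\end{equation}
We do so by a Markov chain approximation in the spirit of \cite{KD}, realized through a Skorokhod embedding.

\emph{Step 1: reduction to compact support.} Let $\mu^L$ be $\mu$ conditioned on $[-L,L]$, for large $L$. The model built on $\mu^L$ is the original one conditioned on $\{|\Theta_1|,|\Theta_2|\leq L\}$, an event whose probability tends to one. By the first expression in \eqref{eq_J}, its payoff converges to $J$ uniformly over strategies. Its posterior means are
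\[X^{i,L}_s=\frac{\E[T(\Theta_i)\ind_{\{|\Theta_i|\leq L\}}\vert\mathcal F_s^i]}{\E[\ind_{\{|\Theta_i|\leq L\}}\vert\mathcal F_s^i]}.\]
By Doob's inequality, they converge to $X^i$ uniformly on $[0,H]$ in probability. On compact subsets of $[0,\zeta)$, the process $X^1-x_2$ has a positive minimum. Hence the corresponding times $\zeta^L$ satisfy $(\zeta-\zeta^L)^+\to0$ in probability. A diagonal choice therefore transfers \eqref{eq_goal} from the priors $\mu^L$ to $\mu$.

\emph{Step 2: reduction to a non-degenerate volatility.} Let $S$ be compact. By It\^o's formula,
\[\ud X^i_s=\sigma(t_i+s,X^i_s)\ud B^i_s,\]
where $B^i_s:=Y^i_s-\int_0^s\E[\Theta_i\vert\mathcal F^i_v]\ud v$ is the innovation Brownian motion. Take a compact interval $K\subset\mathcal Z$ containing $x_1$ and $x_2$, and let $z_K$ be the point of $K$ nearest to $z$. Set $\tilde\sigma(t,z):=\sigma(t\wedge(t_2+H),z_K)$. This function is Lipschitz on $[0,\infty)\times\R$ and lies between two positive constants. By Proposition~\ref{prop_BW}, it is non-increasing in $t$.

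Let $\tilde X^i$ solve the same equation with $\tilde\sigma$ in place of $\sigma$. On $[0,H]$, it agrees with $X^i$ until $X^i$ leaves $K$. The probability of such an exit tends to zero as $K\uparrow\mathcal Z$, because $X^i$ is continuous and takes values in $\mathcal Z$. Since $\sigma$ is bounded, $\E\sup_{s\leq H}|\tilde X^i_s-X^i_s|\to0$ as well. It thus suffices to prove \eqref{eq_goal} with $\tilde X^i$ in place of $X^i$, both in $\zeta$ and in the second expression in \eqref{eq_J}. We make this replacement and drop the tildes.

\emph{Step 3: the embedded chains.} Let $\delta=(x_1-x_2)/N$ for a large integer $N$, and set
\[n:=\lceil2H\|\sigma\|_\infty^2/\delta^2\rceil,\quad\eps:=H/n,\quad\lambda_j(z):=\frac{\eps\,\sigma^2(t_1+j\eps,z)}{2\delta^2}\in(0,1/4].\]
Then $\eps$ is of order $\delta^2$, and $\lambda_j(z)$ is non-increasing in $j$. Give the arms the initial ages $m_1:=0$ and $m_2:=\lceil(t_2-t_1)/\eps\rceil$.

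Put $\tau_0^i:=0$ and $Z_j^i:=X^i_{\tau^i_j}$. Using independent randomization, with probability $2\lambda_{m_i+j}(Z^i_j)$ let $\tau^i_{j+1}$ be the first time after $\tau_j^i$ at which $|X^i-Z_j^i|=\delta$. Otherwise let $\tau^i_{j+1}=\tau^i_j$. Since $X^i$ is a continuous martingale, $Z^i$ is a birth--death arm on $x_2+\delta\Z$. This is true relative to the filtration that includes all observations up to $\tau_j^i$ and all earlier randomizations. Write $\E_j$ for the corresponding conditional expectation.

We claim that
\begin{equation}\label{eq_clock}
\xi:=\eps+\max_{i=1,2}\max_{j\leq n}|\tau_j^i-j\eps|\to0\quad\text{in }L^2\text{ as }N\to\infty.
\end{equation}
Omit the index $i$ from the processes, let $\eta_j:=\tau_{j+1}-\tau_j$, and let $C$ denote constants independent of $N$. The lower bound on $\sigma$ gives $\E_j\eta_j^2\leq C\delta^4$. By optional stopping,
\[\E_j\int_{\tau_j}^{\tau_{j+1}}\sigma^2(t_i+s,X_s)\ud s=\E_j(Z_{j+1}-Z_j)^2=\eps\,\sigma^2\bigl(t_1+(m_i+j)\eps,Z_j\bigr).\]
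The integrand differs from the last value of $\sigma^2$ by at most $C(\delta+|\tau_j-j\eps|+\eta_j)$. Consequently,
\[|\E_j\eta_j-\eps|\leq C\eps\bigl(\delta+|\tau_j-j\eps|\bigr).\]
The martingale $M_j:=\sum_{l<j}(\eta_l-\E_l\eta_l)$ satisfies $\E\max_{j\leq n}M_j^2\leq Cn\delta^4\leq C\delta^2$. The discrete Gronwall inequality gives $\max_j|\tau_j-j\eps|\leq C(\delta+\max_j|M_j|)$, and \eqref{eq_clock} follows.

\emph{Step 4: comparison of the two problems.} Consider the bandit with $n$ pulls in which pull number $j+1$ of arm $i$ pays $\eps Z^i_j$ and reveals the observations on $[\tau^i_j,\tau^i_{j+1}]$. By the Markov property in Step~3, its value $v_N$ is that of the birth--death bandit. Let $n_i$ denote the number of pulls of arm $i$.

Any strategy $\pi$ can be simulated in this bandit by making a pull whenever $\pi$ needs observations that have not yet been revealed. At every stage, the simulated time on each arm is within $\xi$ of $\eps$ times the number of its pulls. Hence, when either the $n$ pulls or the simulated time $H$ run out, at most $2\xi$ of the other budget remains, with a pull counted as $\eps$. Using any remaining pulls arbitrarily, we obtain
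\begin{equation}\label{eq_match}
|A_i-\eps n_i|\leq3\xi,\quad i=1,2.
\end{equation}
Conversely, a discrete policy defines a strategy that plays the interval $[\tau_j^i,\tau_{j+1}^i]$ for each pull, stops at time $H$, and spends any remaining time on arm~1. Again \eqref{eq_match} holds. In both cases, the expected payoffs differ by at most
\[\sum_{i=1}^2\E\left[3\xi\sup_{s\leq H}|X_s^i|+\sum_{j<n}\int_{j\eps}^{(j+1)\eps}|X^i_s-X^i_{\tau^i_j}|\ud s\right].\]
This bound does not depend on the strategy. It tends to zero by \eqref{eq_clock}, since $\E|X^i_s-X^i_{\tau^i_j}|^2\leq C\E|s-\tau_j^i|\leq C\E\xi$ in each integral. Thus $v_N\to\sup J$, and optimal discrete policies define a maximizing sequence of strategies.

Choose the optimal discrete policy that breaks ties in favor of arm~1, and let $j$ be the length of its initial run on that arm. By Theorem~\ref{thm_chain}(i), either $j=n$, or $j>m_2$, or $Z^1_j<x_2$. In the first two cases $j\eps\geq\zeta$, and in the third $\tau^1_j\geq\zeta$. Hence $\eps n_1\geq\zeta-\xi$. By \eqref{eq_match}, $A_1\geq\zeta-4\xi$, which proves \eqref{eq_goal}.
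\end{proof}

\section{The Bernoulli case}\label{sec_beta}
We now take Bernoulli arms with independent $\operatorname{Beta}(a_i,b_i)$ priors, where $a_i,b_i>0$ are real. By \cite{B}, $\Delta_n$ is non-decreasing in $a_1$ and $b_2$ and non-increasing in $b_1$ and $a_2$. This also follows from \eqref{eq_rec} by induction.

\begin{theorem}\label{thm_beta}
Suppose that $a_1+b_1\leq a_2+b_2$ and that $a_1-b_1\geq j\geq a_2-b_2$ for some integer $j\geq0$. Then $\Delta_n\geq0$ for every $n$. The inequality is strict if $a_1+b_1<a_2+b_2$ and $n\geq2$.
\end{theorem}

The case $j=0$ is \eqref{berry} for $x_1\geq1/2\geq x_2$. The proof is given at the end of Section~\ref{sec_remove}.

\subsection{A truncated recursion}
We describe $\operatorname{Beta}(a,b)$ by its age $m=a+b$ and its \emph{lead} $s=a-b$. Leads will be integers, while ages are real, with $m>|s|$. The mean is
\[p(m,s):=\frac12+\frac{s}{2m}.\]
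The state $\alpha=(m,s)$ moves to $\alpha^\uparrow:=(m+1,s+1)$ with probability $p(\alpha)$, and otherwise to $\alpha^\downarrow:=(m+1,s-1)$. Lead zero is the level curve of the mean $1/2$.

Aging at a fixed lead lowers the mean above this curve and raises it below. We therefore remove the states below the curve from the recursion. For $\alpha$ and $\beta$ with non-negative leads, define
\begin{equation}\label{eq_trunc}
D_1(\alpha,\beta):=p(\alpha)-p(\beta),\quad D_{n+1}(\alpha,\beta):=PR_n(\alpha,\beta)-PR_n(\beta,\alpha).
\end{equation}
In this section, $R_n(\alpha,\beta):=D_n^+(\alpha,\beta)$ if $\alpha$ has a non-negative lead, and $R_n(\alpha,\beta):=0$ otherwise. The function $D_n$ is antisymmetric. Throughout, $\beta=(k,r)$ with $r\geq0$. Write $(m,s)\succeq(m',s')$ if $m\leq m'$ and $s\geq s'\geq0$.

\begin{lemma}\label{lem_mono}
If $\alpha\succeq\gamma$, then $D_n(\alpha,\beta)\geq D_n(\gamma,\beta)$. In particular, if $\alpha\succeq\beta$, then $D_n(\alpha,\beta)\geq0$ and $R_n(\beta,\alpha)=0$.
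\end{lemma}
\begin{proof}
We have $p(\alpha)\geq p(\gamma)$, which is the case $n=1$. Assume the claim for $n$. By antisymmetry, $PR_n(\beta,\alpha)\leq PR_n(\beta,\gamma)$. Also $R_n(\alpha^\uparrow,\beta)\geq R_n(\alpha^\downarrow,\beta)$, so replacing $p(\alpha)$ by $p(\gamma)$ does not increase $PR_n(\alpha,\beta)$. Since $R_n(\alpha^\downarrow,\beta)\geq R_n(\gamma^\downarrow,\beta)$, it follows that
\begin{equation}\label{eq_gain}
D_{n+1}(\alpha,\beta)-D_{n+1}(\gamma,\beta)\geq p(\gamma)\bigl(R_n(\alpha^\uparrow,\beta)-R_n(\gamma^\uparrow,\beta)\bigr)\geq0.
\end{equation}
For the last assertion, take $\gamma=\beta$.
\end{proof}

The same calculation compares different horizons. If $\alpha\succeq\gamma$, then $D_{l+1}(\alpha,\beta)\geq D_{l'+1}(\gamma,\beta)$ whenever
\begin{equation}\label{eq_step}
R_l(\alpha^*,\beta)\geq R_{l'}(\gamma^*,\beta)\quad\text{and}\quad R_l(\beta^*,\alpha)\leq R_{l'}(\beta^*,\gamma),\qquad *\in\{\uparrow,\downarrow\}.
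\end{equation}

\begin{lemma}\label{lem_base}
If $m+1\leq k$ and $s\geq0$, then $D_2(m,s;\beta)\geq D_1(m+1,s;\beta)$.
\end{lemma}
\begin{proof}
Put $x:=p(m,s)$, $y:=p(\beta)$, $d:=|x-y|$ and $w:=1/(m+1)$. Then $x,y\geq1/2$, $1/k\leq w$ and $p(m+1,s)=x-(x-1/2)w$. Let $X'$ and $Y'$ be the two means after one observation, so that
\[X'\in\{x+(1-x)w,\ x-xw\},\quad Y'\in\left\{\frac{ky+1}{k+1},\ \frac{ky}{k+1}\right\}.\]
States with lead $-1$ have mean below $1/2$. The truncation therefore has no effect at this horizon, and $D_2=\E(X'-y)^+-\E(Y'-x)^+$.

If $x\geq y$, then $\E(X'-y)^+=d+(1-x)(xw-d)^+$, while
\[\E(Y'-x)^+=\frac{y(1-x-kd)^+}{k+1}\leq x\bigl((1-x)w-d\bigr)^+\leq(1-x)(xw-d)^+.\]
Thus $D_2\geq x-y$. If $x\leq y$, then $\E(X'-y)^+=x((1-x)w-d)^+$, while
\begin{align*}
\E(Y'-x)^+-d&=\frac{(1-y)(x-kd)^+}{k+1}\leq\frac12(xw-d)^+\\
&\leq x\bigl((1-x)w-d\bigr)^++(x-1/2)w.
\end{align*}
In both cases, $D_2\geq x-y-(x-1/2)w$.
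\end{proof}

The next result is the counterpart of \eqref{main}. The age is shifted by two because the parity of the lead changes at every pull.

\begin{proposition}\label{prop_shift}
If $n\geq1$, $m+2\leq k$ and $0\leq s\leq r$, then
\[D_{n+2}(m,s;k,r)\geq D_n(m+2,s;k,r).\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem_base} verifies \eqref{eq_step} for $\alpha=(m,s)$, $\gamma=(m+1,s)$, $l=2$ and $l'=1$. A further application of that lemma gives
\[D_3(m,s;\beta)\geq D_2(m+1,s;\beta)\geq D_1(m+2,s;\beta),\]
which is the case $n=1$. Assume the proposition up to $n$. Then
\begin{equation}\label{eq_shift}
R_{l+2}(t,s';\beta)\geq R_l(t+2,s';\beta),\quad0\leq s'\leq r,\ t>s',
\end{equation}
for $1\leq l\leq n$. No upper bound on $t$ is needed, because the right-hand side vanishes by Lemma~\ref{lem_mono} when $t+2>k$.

We check \eqref{eq_step} for $\alpha=(m,s)$, $\gamma=(m+2,s)$, $l=n+2$ and $l'=n$. The second inequality follows from the induction hypothesis if the lead of $\beta^*$ is at least $s$, and otherwise its left-hand side is zero. The first is trivial or follows from \eqref{eq_shift}, unless $s=r$ and the step is upward. To treat that case, put
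\[F_j(v):=R_{n+2-j}(m+1+j,v;\beta),\quad0\leq j\leq n+1,\quad r\leq v\leq r+1+j.\]
It remains to prove that
\begin{equation}\label{eq_key}
F_0(r+1)\geq F_2(r+1).
\end{equation}

We prepare an application of Lemma~\ref{lem_ratio}. Let $Q_j$ be the transition kernel of the lead at age $m+1+j$, and let
\[I_j:=\{v:r<v\leq r+1+j,\ v\equiv r+1+j\ (\mathrm{mod}\ 2)\}.\]
Then $Q_j$ leads from $I_j$ to $I_{j+1}\cup\{r\}$, and it can reach $r$ only if $j+1$ is odd.

Define $h_{n+1}(v):=v-r$. For $j\leq n$, define $h_j(r):=0$ and $h_j(v):=Q_jh_{j+1}(v)$ for all integers $r<v\leq r+1+j$. The probability of an upward step increases with the lead. Backward induction therefore shows that $h_j$ is non-decreasing and is positive above $r$. This probability is also at least $1/2$, so $h_n\geq h_{n+1}$. Since it is non-increasing in age, backward induction gives
\[h_j=Q_jh_{j+1}\geq Q_jh_{j+2}\geq Q_{j+1}h_{j+2}=h_{j+1}\]
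on $\{r+1,\ldots,r+1+j\}$ for $j<n$. In particular,
\begin{equation}\label{eq_h}
h_0(r+1)\geq h_2(r+1).
\end{equation}
The Doob transform of $Q_j$ from $I_j$ to $I_{j+1}$ is monotone, because its steps are $\pm1$ and the points of $I_j$ are two apart.

Set $c_j:=F_j(r)$ if $j$ is odd or $j=n+1$, and $c_j:=c_{j+1}$ otherwise. This sequence is non-increasing. Indeed, \eqref{eq_shift} gives $F_j(r)\geq F_{j+2}(r)$ for odd $j<n$. Also $F_n(r)\geq F_{n+1}(r)$: this follows from Lemma~\ref{lem_base} if $m+n+2\leq k$, and otherwise $F_{n+1}(r)=0$.

The function $F_{n+1}$ is the positive part of an affine function, so $(F_{n+1}-c_{n+1})/h_{n+1}$ is non-decreasing above $r$. For $j\leq n$, we have $F_j=(Q_jF_{j+1}-G_j)^+$ on $I_j$, where
\[G_j(v):=PR_{n+1-j}(\beta;m+1+j,v)\]
is non-negative and, by Lemma~\ref{lem_mono}, non-increasing. Replacing $F_{j+1}(r)$ by $c_{j+1}$ does not change $Q_jF_{j+1}$ on $I_j$. Lemma~\ref{lem_ratio} and backward induction now show that
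\[\phi_j:=(F_j-c_j)/h_j\quad\text{is non-decreasing on }I_j.\]

By Lemma~\ref{lem_mono}, $G_0(r+1)=G_1(r+2)=0$. Hence
\begin{align*}
F_0(r+1)&=q_0c_1+q_1F_2(r+1)+q_3F_2(r+3),\\
h_0(r+1)&=q_1h_2(r+1)+q_3h_2(r+3),
\end{align*}
where $q_0$, $q_1$ and $q_3$ are the probabilities of a failure, of a success followed by a failure, and of two successes. If $F_2(r+1)\leq c_2$, then $c_1$ and $F_2(r+3)$ are both at least $F_2(r+1)$, and \eqref{eq_key} follows. Otherwise $\phi_2(r+1)>0$. Using $c_1\geq c_2$, the monotonicity of $\phi_2$ and \eqref{eq_h}, we obtain
\[F_0(r+1)-c_2\geq\phi_2(r+1)h_0(r+1)\geq\phi_2(r+1)h_2(r+1)=F_2(r+1)-c_2.\]
This proves \eqref{eq_key}.
\end{proof}

\subsection{Removing the truncation}\label{sec_remove}
Let $\alpha=(m,s)$, where $s$ may now be negative. Say that $(\alpha,n)$ is \emph{closed for $\beta$} if $R_{n-j}(\gamma,\beta)=0$ whenever $0\leq j<n$ and $\gamma$ is a state of lead zero that can be reached from $\alpha$ in $j$ steps. If $(\alpha,n)$ is closed and $n\geq2$, then so are $(\alpha^\uparrow,n-1)$ and $(\alpha^\downarrow,n-1)$.

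\begin{lemma}\label{lem_closed}
The pair $(\alpha,n)$ is closed for $\beta$ if $m\geq k$, and also if $s\geq0$ and $R_n(\alpha,\beta)=0$.
\end{lemma}
\begin{proof}
The first case follows from Lemma~\ref{lem_mono}. For the second, note that \eqref{eq_shift} now holds for every $l\geq1$. If $s$ is even, lead zero can be reached only for even $j$. Lemma~\ref{lem_mono} gives $R_n(m,0;\beta)=0$, and \eqref{eq_shift} gives $R_{n-j}(m+j,0;\beta)=0$ for all even $j<n$. If $s$ is odd, then $m>1$ and $R_n(m,1;\beta)=0$. By \eqref{eq_trunc},
\[R_{n+1}(m-1,0;\beta)\leq\tfrac12R_n(m,1;\beta)=0,\]
and \eqref{eq_shift} gives $R_{n-j}(m+j,0;\beta)=0$ for all odd $j<n$.
\end{proof}

\begin{proposition}\label{prop_exact}
For every $\alpha$, every $\beta$ with a non-negative lead and every $n\geq1$,
\[\Delta_n^+(\alpha,\beta)\geq R_n(\alpha,\beta),\]
with equality if $(\alpha,n)$ is closed for $\beta$.
\end{proposition}
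\begin{proof}
For $n=1$, equality always holds. Let $n\geq2$ and assume the claim for $n-1$.

Suppose first that $s<0$, so that the inequality is trivial. If $(\alpha,n)$ is closed, then both successors of $\alpha$ are closed and $R_{n-1}(\cdot,\beta)$ vanishes at both. By the induction hypothesis, $P\Delta^+_{n-1}(\alpha,\beta)=0$. Thus $\Delta_n(\alpha,\beta)\leq0$, as required.

Suppose next that $s\geq0$ and $m\leq k$. Both successors of $\beta$ are older than $\alpha$, so they are closed for $\alpha$. Hence $P\Delta_{n-1}^+(\beta,\alpha)=PR_{n-1}(\beta,\alpha)$. The induction hypothesis also gives $P\Delta^+_{n-1}(\alpha,\beta)\geq PR_{n-1}(\alpha,\beta)$, with equality if $(\alpha,n)$ is closed. Therefore,
\begin{equation}\label{eq_compare}
\Delta_n(\alpha,\beta)\geq D_n(\alpha,\beta),\quad\text{with equality if $(\alpha,n)$ is closed for $\beta$.}
\end{equation}
This proves the claim in this case.

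If $D_n(\alpha,\beta)\leq0$, Lemma~\ref{lem_closed} gives equality in \eqref{eq_compare}. If $D_n(\alpha,\beta)>0$, both sides of \eqref{eq_compare} are positive. In either event, antisymmetry gives $\Delta_n^+(\beta,\alpha)=R_n(\beta,\alpha)$. After exchanging the names of the arms, this is the remaining case $s\geq0$, $m>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_beta}]
Let $m:=a_1+b_1$ and $k:=a_2+b_2$. By Berry's monotonicity result, it suffices to consider $\alpha=(m,j)$ and $\beta=(k,j)$. These are admissible states, since $j\leq a_1-b_1<m\leq k$. By Lemma~\ref{lem_closed}, $(\beta,n)$ is closed for $\alpha$. Proposition~\ref{prop_exact} and Lemma~\ref{lem_mono} give $\Delta_n^+(\beta,\alpha)=R_n(\beta,\alpha)=0$. Thus $\Delta_n(\alpha,\beta)\geq0$.

Now let $m<k$ and $n\geq2$. For $0\leq i<n$, let $\alpha_i$ and $\beta_i$ be the states reached from $\alpha$ and $\beta$ by $i$ successes, and put
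\[e_i:=D_{n-i}(\alpha_i,\beta)-D_{n-i}(\beta_i,\beta).\]
Berry's monotonicity result gives $\Delta_{n-i}(\beta,\beta_i)\leq0$. By Proposition~\ref{prop_exact} and Lemma~\ref{lem_mono}, both terms in $e_i$ are then non-negative. Hence \eqref{eq_gain} gives $e_i\geq p(\beta_i)e_{i+1}$. Since $e_{n-1}=p(\alpha_{n-1})-p(\beta_{n-1})>0$, we obtain $D_n(\alpha,\beta)=e_0>0$. Proposition~\ref{prop_exact} now gives $\Delta_n(\alpha,\beta)>0$.
\end{proof}

The last example shows why the argument does not extend as it stands to the other level curves of the Bernoulli model.

\begin{example}\label{eg_limit}
Let arm~1 have the prior $\operatorname{Beta}(2,1)$ and arm~2 the prior $\operatorname{Beta}(3,1)$. The means are $2/3$ and $3/4$. After one observation they lie in $\{1/2,3/4\}$ and $\{3/5,4/5\}$, respectively, so
\[\Delta_2=-\frac34\left(\frac45-\frac23\right)=-\frac1{10}<-\frac1{12}=\Delta_1.\]
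Aging arm~1 at a fixed mean does not change $\Delta_1$. Thus \eqref{main} fails along the level curve of the mean $2/3$, where the upward and downward steps have different sizes. The example does not contradict \eqref{berry}, and the case of a common mean other than $1/2$ is not settled here.
\end{example}

\end{document}
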